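\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\km}{k_{-}}
\newcommand{\kp}{k_{+}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\mathset}[1]{\left\{#1\right\}}
\DeclareMathOperator{\GF}{GF}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\textbf{Quasi-Cross Lattice Tilings \\ and the Zhang--Ge Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lattice tiling of $\R^n$ by $(\kp,\km,n)$-quasi-crosses is a perfect
linear code for one limited-magnitude error. It is also a splitting of
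an Abelian group by the non-zero integers from $-\km$ to $\kp$. For all
$0<\km\leq\kp$ we determine the groups that have a purely-singular
splitting: a non-trivial such group is cyclic, and its order is
$\kp+\km+1$ or, when $(\kp,\km)=(2,1)$, a power of $4$. This proves a
conjecture of Zhang and Ge, as well as its analogue for full crosses.

The existence problem for lattice tilings is thereby reduced to groups
of prime order, and it is solved completely when $\kp+\km$ is odd. We
also show that in dimension $n\geq 2$ every lattice tiling has
$\kp<4n/3$, and that the sharp bound $\kp+\km\leq n-2$ holds whenever
the volume of the quasi-cross is composite.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A multi-level flash memory cell represents a symbol by an amount of
trapped charge. The common faults change this amount by only a few
levels. Over-programming and disturbs raise it, leakage lowers it, and
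the two directions need not be equally severe. Extending the asymmetric
model of \cite{CasSchBohBru10}, Schwartz \cite{Sch12} bounded upward
errors by $\kp$ and downward errors by $\km$. The error sphere of a
single error in $n$ cells is then the \emph{$(\kp,\km,n)$-quasi-cross},
and a perfect linear code is a lattice tiling by this shape. The extreme
cases $\km=0$ and $\km=\kp$ are the classical semi-cross and cross
\cite{SteSza94}.

In \cite{Sch12}, infinite families of lattice tilings were constructed
whenever $\kp+\km+1$ is prime, and the $(2,1,n)$-quasi-cross was shown
to lattice-tile $\R^n$ exactly when $n=(4^\ell-1)/3$. Non-existence
results for other shapes followed in \cite{Sch14}. These works translate
a tiling into a splitting of an Abelian group of order $n(\kp+\km)+1$.
By theorems of Hamaker and Stein \cite{HamSte74} and Hickerson
\cite{Hic83}, the existence of a splitting breaks into two questions.
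One concerns groups of prime order. The other concerns
\emph{purely-singular} splittings, in which no prime factor of the order
exceeds $\kp$.

Zhang and Ge \cite{ZhaGe18} conjectured that for $0<\km<\kp$ and
$\kp+\km\geq 4$, a non-trivial cyclic group with a purely-singular
splitting has order $\kp+\km+1$. They verified this for several small
shapes. Yuan and Zhao \cite{YuaZha20} settled groups whose order is a
power of $2$. Zhao and Yuan \cite{ZhaYua20} settled the case
$\kp=\km+1$, the orders $2^\alpha p^\beta$ and $2^\alpha p_1p_2$, and
splittings in which every splitter generates the group. Together with
the work of Yuan \cite{Yua22}, which also treats a family with
$\kp=\km+3$, their results cover $\kp+\km\leq 30$. The closest result to
ours is that of Leung and Zhang \cite{LeuZha26}, who recently proved the
corresponding conjecture of Woldar \cite{Wol95} for the semi-cross,
$\km=0$. Their proof rests on an exact sieve count in the interval
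$[1,\kp]$, which makes use of the interval being one-sided.

In this work we prove the conjecture of Zhang and Ge in full, together
with the case $\km=\kp$ (Theorem~\ref{th:main}). This yields a
description of all split groups in terms of the split groups of prime
order (Theorem~\ref{th:class}). In particular, when $\kp+\km$ is odd and
$n\geq 2$, the $(2,1,n)$-quasi-crosses of \cite{Sch12} are the only ones
that lattice-tile $\R^n$.

We also improve the bounds on the arm lengths. For $n\geq2$ it was shown
in \cite{Sch12} that $\km\leq n-1$, along with a quadratic bound on
$\kp$ when $\km$ is large. For $0<\km<\kp$, Zhao and Yuan
\cite{ZhaYua20} obtained $\km\leq n-2$ and $\kp\leq 2n-5$. We prove
$\kp\leq(4n-1)/3$, and, for composite volume, the sharp bound
$\kp+\km\leq n-2$.

As in \cite{ZhaYua20,LeuZha26}, the plan is to show that a
purely-singular group is too small to satisfy an arm-length bound. We
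reach this point differently. A reflection argument shows that no
splitter generates a proper subgroup of index at most $\kp$. A density
argument then restricts the prime factorization of the order, and
character sums dispose of the remaining orders.

Section~\ref{sec:prelim} fixes notation and collects the known
reductions. Section~\ref{sec:bounds} bounds the arm lengths.
Section~\ref{sec:singular} classifies the purely-singular splittings,
and Section~\ref{sec:param} draws the consequences for tilings.
Section~\ref{sec:conc} states what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Quasi-Crosses and Group Splittings}

Throughout, $0<\km\leq\kp$ are integers, intervals are intervals of
integers, and
\[k=\kp+\km,\qquad M=[-\km,\kp]\setminus\mathset{0}.\]
The $(\kp,\km,n)$-quasi-cross is the union of the unit cubes placed at
the origin and at the points $me_i$, where $m\in M$ and $e_1,\dots,e_n$
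are the standard unit vectors. Its volume is $nk+1$. A \emph{lattice
tiling} is a subgroup $\Lambda\subseteq\Z^n$ such that the translates of
the quasi-cross by $\Lambda$ partition $\R^n$.

\begin{definition}
Let $G$ be a finite Abelian group. We say that $M$ \emph{splits} $G$
with \emph{splitter set} $S\subseteq G$ if $(m,s)\mapsto ms$ is a
bijection from $M\times S$ onto $G\setminus\mathset{0}$. The splitting
is \emph{purely singular} if every prime factor of $\abs{G}$ divides an
element of $M$, that is, is at most $\kp$.
\end{definition}

A lattice tiling of $\R^n$ exists if and only if $M$ splits some group
of order $nk+1$ \cite{SteSza94,Sch12}. Given $\Lambda$, the images of
the $e_i$ form a splitter set of $\Z^n/\Lambda$. Given
$S=\mathset{s_1,\dots,s_n}$, the kernel of $x\mapsto\sum_i x_is_i$ is a
tiling. We note that every splitter $s$ has order at least $k+1$,
because the elements $ms$ with $-\km\leq m\leq\kp$ are distinct.

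\begin{example}
\label{ex:known}
The set $S=\mathset{1}$ is always a splitter set of $\Z_{k+1}$. For
$(\kp,\km)=(2,1)$, the group $\Z_{4^\ell}$ is split as well
\cite{Sch12}. One may take as splitters the elements $4^iu$ with
$0\leq i<\ell$, $u$ odd, and $0<u<4^{\ell-i}/2$. Indeed, modulo
$4^{\ell-i}$ the numbers $\pm u$ run over the odd residues, and the
numbers $2u$ run over the residues congruent to $2$ modulo $4$.
\end{example}

\subsection{Known Reductions}

The three lemmas of this subsection are known. We include their short
proofs to keep the paper self-contained.

\begin{lemma}[{\cite{HamSte74,Hic83}}]
\label{lem:reduce}
Write $G=H\oplus K$, where the prime factors of $\abs{H}$ are at most
$\kp$ and those of $\abs{K}$ exceed $\kp$. Then $M$ splits $G$ if and
only if it splits $H$ and splits $\Z_p$ for every prime $p$ dividing
$\abs{K}$.
\end{lemma}
\begin{IEEEproof}
Let $S$ be a splitter set of $G$. Each $m\in M$ acts bijectively on $K$.
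Thus $ms\in H$ implies $s\in H$, and $S\cap H$ is a splitter set of $H$.

Let $\sigma(d)$ count the elements of $S$ whose $H$-component has order
$d$, and let $\tau(d)$ count the elements of $S\cap H$ of order $d$. Let
$c(d',d)$ be the number of $m\in M$ with $d'/\gcd(d',m)=d$. For $d>1$,
count the elements whose $H$-component has order $d$, once in $G$ and
once in $H$. This gives
\[\sum_{d'}c(d',d)\bigl(\sigma(d')-\abs{K}\tau(d')\bigr)=0.\]
Here $c(d',d)=0$ unless $d\mid d'$, and $c(d,d)>0$ since $1\in M$. By
downward induction, $\sigma(d)=\abs{K}\tau(d)$ for all $d>1$. Hence
\[\abs{S\cap K}=\frac{\abs{H}\abs{K}-1}{k}-\abs{K}\frac{\abs{H}-1}{k}
=\frac{\abs{K}-1}{k},\]
so $S\cap K$ is a splitter set of $K$. If $P$ is a subgroup of $K$ and
$s\in K$, then $ms\in P$ implies $s\in P$. So $M$ splits every subgroup
of $K$, including those of prime order.

Conversely, let $P\subseteq K$ be a subgroup such that $M$ splits both
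$P$ and $G/P$. The union of a splitter set of $P$ and the full preimage
of a splitter set of $G/P$ is a splitter set of $G$. Taking $\abs{P}$
prime, the claim follows by induction on $\abs{K}$.
\end{IEEEproof}

\begin{lemma}[{\cite{Hic83,SteSza94,Sch12}}]
\label{lem:cyclic}
A group $G$ with a purely-singular splitting by $M$ is cyclic.
\end{lemma}
\begin{IEEEproof}
Let $p$ be a prime factor of $\abs{G}$, and write $\abs{G/pG}=p^r$ and
$S'=S\setminus pG$. Let $x\geq1$ be the number of multiples of $p$ in
$M$. Counting the elements outside $pG$ gives
$(k-x)\abs{S'}=(p^r-1)\abs{pG}$. The products $ms$ with $p\mid m$ and
$s\in S'$ are distinct non-zero elements of $pG$, so
$x\abs{S'}<\abs{pG}$. Therefore
\[xp^r<k\leq xp+2(p-1).\]
If $r\geq2$ this gives $xp<2$, which is false. Thus every Sylow subgroup
is cyclic.
\end{IEEEproof}

\begin{lemma}[{\cite{ZhaGe18}}]
\label{lem:odd}
If $k$ is odd, then $M$ splits no group of prime order.
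\end{lemma}
\begin{IEEEproof}
Suppose $M$ splits $\Z_p$, and let $U$ be the multiplicative group
modulo $p$. Identify subsets of $U$ with their sums in the group ring of
$U$ over $\GF(2)$. Then $MS=U$, so $M^2S=kU=U$. In characteristic $2$,
the element $M^2$ is the sum of the group elements $m^2$, $m\in M$, and
the terms for $m=1$ and $m=-1$ cancel. So $M^2S$ has at most
$(k-2)\abs{S}<\abs{U}$ terms, a contradiction.
\end{IEEEproof}

\section{Bounds on the Arm Lengths}
\label{sec:bounds}

We use the pigeonhole method of \cite{SteSza94,Sch12,ZhaYua20}, applied
to an L-shaped region and to a suitably chosen pair of splitters.

\begin{theorem}
\label{th:arm}
If $M$ splits a group $G$ of order $nk+1$ with $n\geq2$, then
$\abs{G}\geq(\kp+1)^2$ and
\begin{equation}
\label{eq:arm}
(\kp-1)(\kp+2-n)\leq\km(\kp+1-\km).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Both claims are immediate if $n\geq\kp+2$, so assume $n\leq\kp+1$. Put
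$X=\km+n-2$, so that $\km\leq X<k$. Fix a splitter $s$. Each of the
$n-2$ elements $-xs$, $\km<x\leq X$, lies in $Mt$ for at most one
splitter $t$. We may therefore choose a splitter $t\neq s$ such that
$Mt$ contains none of them.

We claim that $xs+yt=0$ has no non-zero solution $(x,y)$ in
\[Q=[-\kp,X]\times[-\km,\kp].\]
If $y=0$, this holds because $s$ has order greater than $k$. If
$y\in M$, then $-xs\in Mt$. This contradicts the splitting when
$-\kp\leq x\leq\km$, and the choice of $t$ when $\km<x\leq X$.

Consequently, if $A\subseteq\Z^2$ satisfies $A-A\subseteq Q\cup(-Q)$,
then $(x,y)\mapsto xs+yt$ is injective on $A$, and $\abs{A}\leq\abs{G}$.
By symmetry it suffices to check the differences $(x,y)$ with $y\geq0$.

\textbf{Case 1:} $X<\kp$. Take
\[A=\mathset{(x,y)\in[0,\kp]^2 ~|~ x\leq X \text{ or } y\leq\km}.\]
A difference $(x,y)$ with $y\geq0$ and $x\leq X$ lies in $Q$. If $x>X$,
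the first of the two points has ordinate at most $\km$. Then $y\leq\km$,
and the difference lies in $-Q$. However,
$\abs{A}=(\kp+1)^2-(\kp-X)(\kp-\km)$, which gives
\[\abs{A}-\abs{G}=\km(2\kp+2-\km-2n).\]
This is positive, since $X<\kp$ means $n\leq\kp+1-\km$. So this case
cannot occur.

\textbf{Case 2:} $X\geq\kp$. Let $A$ consist of the points $(x,y)$ of
$[0,X]\times[0,\kp]$ with $x\leq\kp$ or $y\geq\kp-\km$. A difference
$(x,y)$ with $y\geq0$ and $x\geq-\kp$ lies in $Q$. If $x<-\kp$, the
subtracted point has ordinate at least $\kp-\km$. Then $y\leq\km$, and
the difference lies in $-Q$. Hence
\[nk+1\geq\abs{A}=(\kp+1)^2+(X-\kp)(\km+1).\]
This proves the first claim, and substituting $X=\km+n-2$ gives
\eqref{eq:arm}.
\end{IEEEproof}

\begin{corollary}
\label{cor:arm}
If the $(\kp,\km,n)$-quasi-cross lattice-tiles $\R^n$ and $n\geq2$, then
$\kp\leq(4n-1)/3$.
\end{corollary}
\begin{IEEEproof}
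We may assume $\kp\geq2$. The right-hand side of \eqref{eq:arm} is at
most $(\kp+1)^2/4$, so
\[n\geq\frac{3\kp+5}{4}-\frac{1}{\kp-1}\geq\frac{3\kp+1}{4},\]
as required.
\end{IEEEproof}

\section{Purely-Singular Splittings}
\label{sec:singular}

In view of Lemma~\ref{lem:cyclic}, we fix for this section a splitter
set $S$ of $G=\Z_N$, where $N>1$ and every prime factor of $N$ is at
most $\kp$. Note that $N\geq k+1$.

\subsection{The Levels of the Splitters}

\begin{definition}
The \emph{level} of an integer, or of an element of $\Z_N$, is its
greatest common divisor with $N$. For $d\mid N$, we write $G_d$, $S_d$,
and $M_d$ for the sets of elements of level $d$ in $G$, $S$, and $M$. A
divisor of $N$ is \emph{small} if it is at most $\kp$, and \emph{large}
otherwise. It is \emph{critical} if it is large and all its proper
divisors are small.
\end{definition}

The elements of $G_d$ have order $N/d$, and $\abs{G_d}=\varphi(N/d)$,
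where $\varphi$ is Euler's function. If $s$ has level $d$, then $ms$ has
level $d\gcd(m,N/d)$. The set $M_d$ is empty when $d$ is large.

The first lemma relies on the classical fact that one factor in a
factorization of an Abelian group may be replaced by its inverse (see
\cite{SzaSan09}).

\begin{lemma}
\label{lem:reflect}
Let $f$ be a small divisor of $N$. If $f>1$, then $S_f=\emptyset$. In
all cases, $(m,s)\mapsto ms$ is a bijection from $M_f\times S_1$ onto
$G_f$.
\end{lemma}
\begin{IEEEproof}
A product is a unit of $\Z_N$ exactly when both factors are units, so
the second claim holds for $f=1$. The map $(m,s)\mapsto m^{-1}s$ from
$M_1\times S_1$ to $G_1$ is injective, because $m^{-1}s=m'^{-1}s'$ gives
$m's=ms'$. By counting, it is also onto.

Now suppose $f>1$ and $t\in S_f$. Write $t=fy$ with $y$ a unit, and
write $y=m^{-1}s$ with $m\in M_1$ and $s\in S_1$. Then $mt=fs$. Both $m$
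and $f$ belong to $M$, so $t=s$. This is impossible, as their levels
differ.

Finally, an element of $G_f$ is non-zero, so it equals $ms$ for a unique
pair $(m,s)\in M\times S$. The level of $s$ divides $f$, and hence is
$1$. It follows that $m\in M_f$.
\end{IEEEproof}

Thus the splitters of level $1$ cover all the small levels. A critical
level must be covered by its own splitters, and we next estimate how
much of any other level those splitters cover. For $e\mid L\mid N$,
define
\[w(e,L)=\Pr\left[\frac{L}{e}\gcd(y,e)\leq\kp\right],\]
where $y$ is chosen uniformly among the elements of $\Z_N$ that are
co-prime to $N/L$.

\begin{lemma}
\label{lem:density}
Let $e\neq N$ be critical, and let $e\mid L\mid N$. Then
$S_e\neq\emptyset$, and
\[\abs{MS_e\cap G_L}\geq w(e,L)\abs{G_L}.\]
\end{lemma}
\begin{IEEEproof}
Put $D=N/e$. For $d\mid D$, let $c_d$ be the number of $m\in M$ with
$\gcd(m,D)=d$. By Lemma~\ref{lem:reflect},
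$\abs{M_f}\abs{S_1}=\abs{G_f}$ for every small $f$. Summing over the
small $f$ with $\gcd(f,D)=d$, we see that $c_d\abs{S_1}$ counts the
$x\in\Z_N$ of small level with $\gcd(x,D)=d$.

There are $e\varphi(D/d)$ elements $x\in\Z_N$ with $\gcd(x,D)=d$. They
are the elements $x=dy$, where $y$ runs over the residues modulo $N/d$
that are co-prime to $D/d$. The level of such an $x$ is
$d\gcd(y,eD/d)=d\gcd(y,e)$. Therefore
\begin{equation}
\label{eq:cd}
c_d\abs{S_1}=e\,\varphi(D/d)\,w(e,ed).
\end{equation}

An element of $G_e$ is non-zero, and so has the form $ms$ with the level
of $s$ dividing $e$. This level is not $1$, because $M_e=\emptyset$. By
Lemma~\ref{lem:reflect} it is no other proper divisor of $e$. Thus
$s\in S_e$ and $\gcd(m,D)=1$, which shows that $c_1\abs{S_e}=\varphi(D)$.
In particular, $S_e\neq\emptyset$. Taking $d=1$ in \eqref{eq:cd} gives
$c_1\abs{S_1}\leq e\varphi(D)$, and so $\abs{S_e}\geq\abs{S_1}/e$.
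Taking $d=L/e$ now gives
\[\abs{MS_e\cap G_L}=c_d\abs{S_e}\geq\varphi(N/L)\,w(e,L),\]
as claimed.
\end{IEEEproof}

\begin{corollary}
\label{cor:two}
Let $e$ and $e'$ be distinct critical divisors, both dividing a divisor
$L$ of $N$. Then $N/e$ and $N/e'$ are large, and
\[w(e,L)+w(e',L)\leq1.\]
\end{corollary}
\begin{IEEEproof}
Neither of $e,e'$ divides the other, so neither equals $N$. By
Lemma~\ref{lem:density}, $N/e$ and $N/e'$ are orders of splitters, and
hence are large. The inequality holds because $MS_e$ and $MS_{e'}$ are
disjoint.
\end{IEEEproof}

\subsection{Restrictions on the Order of the Group}

We now produce pairs of critical divisors that violate
Corollary~\ref{cor:two}, unless $N$ has a very special form. We use the
following observation: if $d$ is a large divisor with smallest prime
factor $r$, and $d/r$ is small, then $d$ is critical.

\begin{lemma}
\label{lem:shape}
If $N>\kp^2$, then $N=ep^\gamma$, where $p$ is the largest prime factor
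of $N$, and
\[\gamma\geq2,\qquad p\mid e,\qquad e\leq\kp<ep.\]
\end{lemma}
\begin{IEEEproof}
List the prime factors of $N$, with multiplicity, in non-increasing
order. Let $g$ be the longest initial product that is small, and let $p$
be the next prime in the list. Then $g>1$, all prime factors of $g$ are
at least $p$, and $gp$ is critical. Let $R$ be the product of the primes
in the list that are less than $p$. We have
\[N=gRp^\gamma,\qquad\gamma\geq1.\]

\textbf{Step 1:} We show that $gR$ is small. Assume it is large. Then
$R>1$ and $p\geq3$. Multiply $g$ by the prime factors of $R$, in
non-increasing order, until the product first becomes large. The result
is a critical divisor $gu$ with $1<u\mid R$. Put $L=gpu$, a divisor of
$N$. By Corollary~\ref{cor:two}, $N/(gu)=pN/L$ is large, so $N/L>1$. The
prime factors of $N/L$ are at most $p$.

Let $y$ be uniform among the elements of $\Z_N$ co-prime to $N/L$, and
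for $d\mid N$ put $\pi(d)=\Pr[d\mid y]$. By the Chinese remainder
theorem, $\pi(d)=0$ if $\gcd(d,N/L)>1$, and $\pi(d)=1/d$ otherwise.
Moreover, the events $d\mid y$ and $d'\mid y$ are independent when $d$
and $d'$ are co-prime.

If $g\nmid y$ and $p\nmid y$, then $u\gcd(y,gp)=u\gcd(y,g)$ is a proper
divisor of $gu$, and so it is small. The two conditions on $y$ are
independent if $p\nmid g$, and the second implies the first if
$p\mid g$. In either case,
\[w(gp,L)\geq(1-\pi(g))(1-\pi(p)).\]
If $g\nmid y$, then $p\gcd(y,g)\leq g$, since the prime factors of $g$
are at least $p$. If also $u\nmid y$, then
\[p\gcd(y,gu)\leq g\gcd(y,u)\leq\kp,\]
because $g\gcd(y,u)$ is a proper divisor of $gu$. As $\gcd(g,u)=1$, we
get
\[w(gu,L)\geq(1-\pi(g))(1-\pi(u)).\]
Corollary~\ref{cor:two} therefore requires that
\[W=(1-\pi(g))(2-\pi(p)-\pi(u))\leq1.\]

If $p\geq5$, then $g\geq5$ and $u\geq2$, so
$W\geq\frac45\cdot\frac{13}{10}>1$. If $p=3$, then $u$ is a power of
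$2$, and $N/L$ is divisible by $2$ or by $3$. When $2\mid N/L$ we have
$\pi(u)=0$, so $W\geq\frac23\cdot\frac53>1$. When $3\mid N/L$ we have
$\pi(p)=0$. We also have $\pi(g)\leq\frac15$, as either $3\mid g$ or
$g\geq5$. So $W\geq\frac45\cdot\frac32>1$. Each case is a contradiction,
and hence $gR$ is small.

\textbf{Step 2:} We show that $p$ is the largest prime factor of $N$.
Assume that $q>p$ is a prime factor. Then $q\mid g$. The divisor
$h=gp/q$ is small, it exceeds $1$, and its prime factors are at least
$p$. Since $N>\kp^2$ and $q\leq\kp$, the divisor $N/q=hRp^{\gamma-1}$ is
large. Multiply $h$ by the prime factors of $Rp^{\gamma-1}$, in
non-increasing order, until the product first becomes large. This gives
a critical divisor $hv$ with $v\mid Rp^{\gamma-1}$. It differs from the
critical divisor $hq=gp$. Put $L=hqv$, so that $N/L$ divides
$Rp^{\gamma-1}$.

The number $v$ is a proper divisor of $hv$, and so it is small. The
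choice $y=1$ then shows that $w(hq,L)>0$.

Next, $p$ divides $N/L$. Otherwise $N/(hv)=qN/L$ would divide the small
number $gR$, contrary to Corollary~\ref{cor:two}. So for every $y$
co-prime to $N/L$, the number $q\gcd(y,hv)$ is a divisor of $N$ that is
co-prime to $p$. It therefore divides $gR$, and is small. Thus
$w(hv,L)=1$, and Corollary~\ref{cor:two} is violated.

It follows that $g$ is a power of $p$. With $e=gR$ we have $p\mid e$ and
$e\leq\kp<gp\leq ep$. Finally, $ep\leq\kp^2<N$, so $\gamma\geq2$.
\end{IEEEproof}

The remaining orders are handled by counting prime-power cyclotomic
factors, a standard device for factorizations of cyclic groups (see
\cite{CovMey99,SzaSan09}). The case where $N$ is a prime power was known
\cite{YuaZha20,ZhaYua20}, but we do not need to treat it separately.

\begin{lemma}
\label{lem:char}
If $N>\kp^2$, then $(\kp,\km)=(2,1)$ and $N$ is a power of $4$.
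\end{lemma}
\begin{IEEEproof}
Write $N=ep^\gamma$ as in Lemma~\ref{lem:shape}. Suppose first that
$p=2$ and $\kp\leq3$. Then $N$ is a power of $2$, and $k$ is odd because
it divides $N-1$. So $(\kp,\km)$ is $(3,2)$ or $(2,1)$. In the first
case $\abs{M_1}=3$ does not divide $\varphi(N)$, contrary to
Lemma~\ref{lem:reflect}. In the second case $N\equiv1\pmod3$, so $N$ is
a power of $4$. From now on we assume that $p$ is odd or $\kp\geq4$, and
we derive a contradiction.

For each $i\geq0$ with $p^i\mid e$, put $f=e/p^i$ and
\[A_i=\mathset{m/f ~|~ m\in M_f}.\]
Since $f\in M_f$ and $\kp<ep$, we have
\begin{equation}
\label{eq:size}
1\in A_i,\qquad 0<\abs{a}<p^{i+1}\quad\text{for all }a\in A_i.
\end{equation}
As $N/f=p^{\gamma+i}$, Lemma~\ref{lem:reflect} says that the products
$as$, with $a\in A_i$ and $s\in S_1$, run exactly once over the units
modulo $p^{\gamma+i}$. For a Dirichlet character $\psi$, write $\psi(B)$
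for the sum of its values on a set $B$. Then
\begin{equation}
\label{eq:prod}
\psi(A_i)\,\psi(S_1)=0
\end{equation}
for every non-principal $\psi$ defined modulo $p^{\gamma+i}$. Also,
$\abs{A_0}\abs{S_1}=\varphi(p^\gamma)$, and so
$p^\gamma\nmid\abs{S_1}$.

We need one fact about vanishing sums:

$(*)$ \emph{If $\psi$ has order $p^r>1$ and $\psi(A_i)=0$, then $\psi$
takes every $p$th root of unity as a value on $A_i$.}

To see this, let $\zeta$ be a primitive $p^r$th root of unity. Let
$F(z)$ be the polynomial of degree less than $p^r$ whose $j$th
coefficient counts the $a\in A_i$ with $\psi(a)=\zeta^j$. Then $F$ is
divisible by the cyclotomic polynomial $\sum_{j=0}^{p-1}z^{jp^{r-1}}$,
so its coefficients have period $p^{r-1}$. Its constant term is
positive, because $1\in A_i$. This proves $(*)$.

Let $\chi$ be a character of order $p^\gamma$ with $\chi(-1)=1$, taken
modulo $p^{\gamma+1}$ if $p$ is odd, and modulo $2^{\gamma+2}$ if $p=2$.
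For $1\leq r\leq\gamma$, put $\chi_r=\chi^{p^{\gamma-r}}$. This
character has order $p^r$. It is defined modulo $p^{r+1}$ if $p$ is odd,
and modulo $2^{r+2}$ if $p=2$. We claim that
\begin{equation}
\label{eq:vanish}
\chi_r(S_1)=0\qquad\text{for all }1\leq r\leq\gamma.
\end{equation}

Suppose that $\chi_r$ is defined modulo $p^\gamma$. By \eqref{eq:size},
the elements of $A_0$ have at most $p-1$ distinct absolute values, so
$\chi_r$ takes at most $p-1$ values on $A_0$. Then $\chi_r(A_0)\neq0$ by
$(*)$, and $\chi_r(S_1)=0$ by \eqref{eq:prod}. Two cases remain.

\textbf{Case 1:} $p$ is odd and $r=\gamma$. The set $A_1$ is defined,
since $p\mid e$. If $\chi(A_1)=0$, then by $(*)$ there are $p$ elements
of $A_1$ on which $\chi$ takes the $p$ distinct $p$th roots of unity.
Their absolute values are distinct, and are less than $p^2$. Because
$\gamma\geq2$, the character $\chi_1$ is a power of $\chi^p$, so these
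absolute values lie in the kernel of $\chi_1$. That kernel consists of
only $p-1$ classes modulo $p^2$, a contradiction. Hence
$\chi(A_1)\neq0$, and \eqref{eq:prod} gives $\chi(S_1)=0$.

\textbf{Case 2:} $p=2$ and $r=\gamma-2+i$ with $i\in\mathset{1,2}$. Here
$e$ is a power of $2$ with $2e>\kp\geq4$, so $4\mid e$ and $A_i$ is
defined. Also $2^\gamma=N/e>\kp\geq4$, so $\gamma\geq3$. The units
modulo $2^{\gamma+i}$, taken up to sign, form a cyclic group of order
$2^r$, on which $\chi_r$ is faithful. Thus $\chi_r(a)=-1$ only if
\[a\equiv2^{\gamma+i-1}\pm1\pmod{2^{\gamma+i}},\]
which forces $\abs{a}\geq2^{i+2}-1$. By \eqref{eq:size}, no such $a$
lies in $A_i$. So $\chi_r(A_i)\neq0$ by $(*)$, and \eqref{eq:prod} gives
$\chi_r(S_1)=0$.

This proves \eqref{eq:vanish}. Every non-principal power of $\chi$ is a
Galois conjugate of some $\chi_r$, and so it also sums to zero on $S_1$.
Therefore
\[\abs{S_1}=\sum_{j=0}^{p^\gamma-1}\chi^j(S_1)
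=p^\gamma\abs{\mathset{s\in S_1 ~|~ \chi(s)=1}},\]
contradicting $p^\gamma\nmid\abs{S_1}$.
\end{IEEEproof}

We can now prove the conjecture of Zhang and Ge.

\begin{theorem}
\label{th:main}
Let $0<\km\leq\kp$. A non-trivial finite Abelian group $G$ has a
purely-singular splitting by $M$ if and only if one of the following
holds:
\begin{enumerate}
\item $\kp+\km+1$ is composite and $G\cong\Z_{\kp+\km+1}$;
\item $(\kp,\km)=(2,1)$ and $G\cong\Z_{4^\ell}$ for some $\ell\geq1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
If $k+1$ is prime, it exceeds $\kp$. If it is composite, its prime
factors are at most $\lfloor(k+1)/2\rfloor\leq\kp$. So the listed groups
have purely-singular splittings by Example~\ref{ex:known}.

Conversely, let $G$ have a purely-singular splitting with $n$ splitters.
By Lemma~\ref{lem:cyclic}, $G\cong\Z_N$ with $N=nk+1$. If $n=1$, we are
in the first case. If $n\geq2$, then $N>\kp^2$ by Theorem~\ref{th:arm},
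and Lemma~\ref{lem:char} puts us in the second case.
\end{IEEEproof}

\section{The Parameters of Lattice Tilings}
\label{sec:param}

Let $\cP$ be the set of primes $p$ such that $M$ splits $\Z_p$. Every
prime in $\cP$ is at least $k+1$, and $k+1$ belongs to $\cP$ whenever it
is prime.

\begin{theorem}
\label{th:class}
The set $M$ splits a finite Abelian group $G$ if and only if
$G\cong H\oplus K$, where every prime factor of $\abs{K}$ is in $\cP$,
and $H$ is trivial or is one of the groups in Theorem~\ref{th:main}.
Consequently, the $(\kp,\km,n)$-quasi-cross lattice-tiles $\R^n$ if and
only if
\[n(\kp+\km)+1=h\,p_1p_2\cdots p_r,\]
where $r\geq0$, the $p_i\in\cP$ are not necessarily distinct, and $h$ is
$1$, or $\kp+\km+1$, or, when $(\kp,\km)=(2,1)$, any power of $4$.
\end{theorem}
\begin{IEEEproof}
Combine Lemma~\ref{lem:reduce} with Theorem~\ref{th:main}.
\end{IEEEproof}

When $k$ is odd this is a complete answer. It extends the classification
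of the $(2,1,n)$-quasi-cross in \cite{Sch12} to all such shapes.

\begin{corollary}
\label{cor:oddclass}
Let $\kp+\km$ be odd and $n\geq2$. The $(\kp,\km,n)$-quasi-cross
lattice-tiles $\R^n$ if and only if $(\kp,\km)=(2,1)$ and
$n=(4^\ell-1)/3$ for some $\ell\geq2$.
\end{corollary}
\begin{IEEEproof}
By Lemma~\ref{lem:odd}, $\cP$ is empty. Now apply
Theorem~\ref{th:class}.
\end{IEEEproof}

The restriction to lattices is essential, as the following variant of an
example of Stein \cite{Ste72} shows.

\begin{example}
Let $k+1=2^r\geq8$ and $n=k+2$. Identify $\Z_{k+1}$ with $\GF(2^r)$ by
any bijection. The vectors of $\Z^n$ that reduce modulo $k+1$ to
codewords of the Hamming code of length $n$ form a tiling by
$(\kp,\km,n)$-quasi-crosses. By Corollary~\ref{cor:oddclass}, these arm
lengths admit no lattice tiling in any dimension greater than $1$.
\end{example}

The classification also gives the best possible bound on the arms when
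the volume is not a prime.

\begin{corollary}
\label{cor:sharp}
Let $n\geq2$, and suppose $n(\kp+\km)+1$ is composite. If the
$(\kp,\km,n)$-quasi-cross lattice-tiles $\R^n$, then
\[\kp+\km\leq n-2.\]
A lattice tiling with $\kp+\km=n-2$ exists if and only if $\kp+\km+1$ is
prime or $(\kp,\km)=(2,1)$.
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{th:class}, $nk+1$ is a product of factors, each of which
is $k+1$ or a prime in $\cP$. Since $nk+1$ is composite and $n\geq2$,
there are at least two factors. Hence $nk+1\geq(k+1)^2$, that is,
$n\geq k+2$.

Equality means that $nk+1=(k+1)^2$. If $k+1$ is prime, a tiling exists
because $k+1\in\cP$. If $k+1$ is composite, none of its prime factors is
in $\cP$. We then need $h=(k+1)^2$ in Theorem~\ref{th:class}, which is
allowed exactly when $(\kp,\km)=(2,1)$.
\end{IEEEproof}

For full crosses the assumption on the volume cannot be dropped. The set
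$\mathset{1,3,4}$ is a splitter set of $\Z_{13}$ for $\kp=\km=2$, and
here $n=3$.

\section{Conclusion}
\label{sec:conc}

We determined the groups with a purely-singular splitting by
$[-\km,\kp]\setminus\mathset{0}$ for all $0<\km\leq\kp$. Together with
the theorem of Leung and Zhang \cite{LeuZha26} for $\km=0$, this settles
the purely-singular case for every semi-cross, quasi-cross, and cross.
For $\km>0$ and $\kp+\km$ odd, it gives the complete list of dimensions
in which a lattice tiling exists.

Two questions remain open, and both concern groups of prime order only.
First, when $\kp+\km$ is even we have not determined the set $\cP$.
Criteria for particular arm lengths can be found in
\cite{YuaZha20,YeZhaZhaGe20,YuaFenGe25}, and Theorem~\ref{th:class}
turns any such criterion into a complete list of dimensions. Second, we
do not know whether $\kp+\km\leq n-2$ holds for $0<\km<\kp$ and
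$n\geq2$ when the volume is prime. In that case we have proved only
Theorem~\ref{th:arm} and Corollary~\ref{cor:arm}.

\end{document}
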